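\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\A{\mathcal{A}}
\def\CR{\mathcal{R}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{Uniform bases for ideal arrangements via the Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
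In this paper we give a short proof of the theorem of
Enokizono--Horiguchi--Nagaoka--Tsuchiya on the existence and uniqueness of
uniform bases for the ideal arrangements. The bases are the Cartan components
of the solutions of a linear equation in the Borel subalgebra. The proof is
the same for all Lie types, and it uses neither the multiple addition theorem
nor the freeness of ideal arrangements. It also gives a closed formula for the
matrices which define the bases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

In this paper we construct logarithmic derivations of ideal arrangements from
a regular nilpotent element. An ideal arrangement $\A_I$ consists of the
hyperplanes $\ker\alpha$, where $\alpha$ runs over a lower ideal $I$ of the
positive roots $\Phi^+$. Abe, Barakat, Cuntz, Hoge, and Terao (\cite{ABCHT})
showed with their multiple addition theorem (MAT) that its logarithmic
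derivation module $D(\A_I)$ is free, as conjectured by Sommers and Tymoczko
(\cite{ST}). Explicit bases for types $A,B,C,G$ appear in \cite{AHMMS}.
Enokizono, Horiguchi, Nagaoka, and Tsuchiya (\cite{EHNT}) then introduced
\textbf{uniform bases}: one family of derivations $\psi_{i,j}$, attached to a
decomposition of $\Phi^+$ into chains $\alpha_{i,i+1},\alpha_{i,i+2},\ldots$,
from which a basis of every $D(\A_I)$ can be read off. Their main theorem says
that for every such decomposition there are uniform bases given by a recursion
\[
[\psi_{i,i+m}]_i=P_m\,[\alpha_{j,j+m}\psi_{j,j+m-1}]_j
\]
with rational matrices $P_m$. They also show that each $P_m$ is determined by
its predecessors up to certain row operations.

The argument of \cite{EHNT}, which is the only earlier one we know, follows
the proof of MAT height by height and then passes to arbitrary ideals by two
more inductions. It depends on Terao's polynomials $b_\nu$ and on the main
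steps of \cite{ABCHT}, namely the rank computation in MAT and the formula for
$\deg b_\nu$. The latter comes from a local-global formula for heights, which
is proved by reduction to root systems of rank three.

We now describe our proof, which needs none of these. Let $\fb=\ft\oplus\fn$
be the Borel subalgebra, $N$ the sum of the simple root vectors, and $v_{i,j}$
a root vector for $\alpha_{i,j}$. We take for $P_m$ the inverse of the matrix
of $\ad N$ from height $m$ to height $m+1$, completed to a square matrix. The
recursion above is then the $\ft$-component of a recursion which solves
\begin{equation}\label{eq:intro}
[N-t,\Psi_{i,j}(t)]=v_{i,j+1}\qquad(t\in\ft)
\end{equation}
in $\fb$. In the quotient of $\fb$ defined by $I$, the solutions selected by
$I$ commute with $N-t$. This gives in a few lines that their $\ft$-components
are tangent to $\A_I$, and that they are independent as soon as the principal
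minors of the $P_m$ are non-zero. We deduce the last condition from the fact
that an alternating form has even rank. Apart from textbook facts on roots
and Chevalley bases, the only result quoted in the proof is Saito's criterion.

The condition on principal minors is necessary. It is not verified in the
existence proof in the arXiv version of \cite{EHNT}, and our proof supplies
this step as well (Remark~\ref{remark:minors}). Moreover, the matrices $P_m$,
which are found in \cite{EHNT} type by type and with a computer for types $E$
and $F$, can now be read off from the root poset
(Corollary~\ref{corollary:explicit}).

Several ingredients are classical. The action of $\ad N$ between consecutive
heights was studied by Kostant (\cite{Ko}) and Springer (\cite{Sp}).
Lemma~\ref{lemma:positive} is a weak form of Lusztig's positivity for the
adjoint representation (\cite{L}, see also \cite{G}), and we include a direct
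proof. Controlling the signs in a determinant by the lengths of cycles is
familiar from Kasteleyn's work on dimers (\cite{Ka}). The two claims to which
Saito's criterion reduces the theorem, and the test ideals used for
uniqueness, are as in \cite{EHNT}.

Section~\ref{section:ideal} fixes notation. In Section~\ref{section:uniform}
we recall uniform bases and prove the key proposition on minors. Existence and
uniqueness (Theorems~\ref{theorem:main} and \ref{theorem:unique}) are proved
in Section~\ref{section:main}, and Section~\ref{section:matrices} makes the
matrices explicit.

\section{Ideal arrangements}
\label{section:ideal}

In this section we collect the standard facts that we use. General references
are \cite{OT} for arrangements and \cite{H} for Lie algebras.

Let $\ft$ be a real Euclidean space and $\Phi\subset\ft^*$ an irreducible root
system of rank $n=\dim\ft$, with positive roots $\Phi^+$ and simple roots
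$\alpha_1,\ldots,\alpha_n$. We write $\alpha_1^*,\ldots,\alpha_n^*\in\ft$ for
the dual basis and put $[n]=\{1,\ldots,n\}$. The \textbf{height} of a root
$\sum k_i\alpha_i$ is $\sum k_i$, and $\height(\Phi^+)$ is the largest height.
For $\alpha,\beta\in\Phi^+$, the relation $\alpha\preceq\beta$ means that
$\beta-\alpha$ is a sum of simple roots. The covering relation
$\alpha\lessdot\beta$ of this order holds exactly when $\beta-\alpha$ is a
simple root. A \textbf{lower ideal} is a downward closed subset
$I\subset\Phi^+$, and its \textbf{ideal arrangement} is
$\A_I=\{\ker\alpha\mid\alpha\in I\}$.

Let $\CR=\Sym(\ft^*)$. We view a derivation $\theta\in\Der\CR=\CR\otimes\ft$
as a polynomial map $\ft\to\ft$. Thus, for $\alpha\in\ft^*$, the polynomial
$\theta(\alpha)$ is the function $t\mapsto\alpha(\theta(t))$. The degree of
$\theta$ is its degree as a polynomial map. The \textbf{logarithmic derivation
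module} of $\A_I$ is
\[
D(\A_I)=\{\theta\in\Der\CR\mid\theta(\alpha)\in\CR\alpha
\text{ for all }\alpha\in I\}.
\]

\begin{theorem}[Saito's criterion, \cite{S}, {\cite[Theorem~4.23]{OT}}]
\label{theorem:Saito}
If $\theta_1,\ldots,\theta_n\in D(\A_I)$ are homogeneous, linearly independent
over $\CR$, and satisfy $\sum_i\deg\theta_i=|I|$, then they form an
$\CR$-basis of $D(\A_I)$.
\end{theorem}

Let $\fg=\ft\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha$ be the split real
simple Lie algebra with root system $\Phi$, and put
$\fn=\bigoplus_{\alpha\in\Phi^+}\fg_\alpha$ and $\fb=\ft\oplus\fn$. Fix a
Chevalley basis with root vectors $x_\alpha\in\fg_\alpha$, and set
\[
N=x_{\alpha_1}+\cdots+x_{\alpha_n},\qquad
E_i=\ad x_{\alpha_i},\qquad F_i=\ad x_{-\alpha_i}.
\]
We need two properties of these operators (\cite[\S25]{H}).
\begin{enumerate}
\item[(a)] If $i\neq j$, then $E_jF_i=F_iE_j$.
\item[(b)] If $\alpha,\alpha+\alpha_i\in\Phi^+$, then $F_iE_i$ acts on
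$\fg_\alpha$, and $E_iF_i$ acts on $\fg_{\alpha+\alpha_i}$, as multiplication
by a positive integer.
\end{enumerate}

\section{Uniform bases}
\label{section:uniform}

In this section we recall the definition of uniform bases from \cite{EHNT}.
Then we define the matrices which will produce them and prove a key
proposition on their minors.

Fix an arbitrary decomposition $\Phi^+=\coprod_{i=1}^n\Phi_i^+$ into chains
\begin{equation}\label{eq:decomposition}
\Phi_i^+=\{\alpha_i=\alpha_{i,i+1}\lessdot\alpha_{i,i+2}\lessdot\cdots
\lessdot\alpha_{i,i+e_i}\}.
\end{equation}
(The $e_i$ are the exponents of the Weyl group, but we do not use this.) Put
$\Lambda_m=\{i\in[n]\mid e_i\geq m\}$. For $m\geq1$ the roots of height $m$
are the $\alpha_{i,i+m}$ with $i\in\Lambda_m$. A lower ideal $I$ meets each
chain in an initial segment, and its \textbf{Hessenberg function} is
$h_I(i)=i+|I\cap\Phi_i^+|$. Thus $\alpha_{i,j}\in I$ if and only if
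$j\leq h_I(i)$.

\begin{definition}
Derivations $\psi_{i,j}$ $(i\in[n],\ i\leq j\leq i+e_i)$ are called
\textbf{uniform bases} if, for every lower ideal $I$, the module $D(\A_I)$ has
the $\CR$-basis $\psi_{1,h_I(1)},\ldots,\psi_{n,h_I(n)}$.
\end{definition}

We first choose the signs of the root vectors. Write $u\sim v$ if $u$ is a
positive multiple of $v$.

\begin{lemma}[cf.\ \cite{L,G}]\label{lemma:positive}
There are non-zero vectors $v_\alpha\in\Q x_\alpha$ $(\alpha\in\Phi^+)$ such
that $E_iv_\alpha\sim v_{\alpha+\alpha_i}$ whenever
$\alpha,\alpha+\alpha_i\in\Phi^+$.
\end{lemma}

\begin{proof}
We use descending induction on the height of $\alpha$. If no $\alpha+\alpha_i$
is a root, put $v_\alpha=x_\alpha$. Otherwise choose $i$ with
$\alpha+\alpha_i\in\Phi^+$ and put $v_\alpha=F_iv_{\alpha+\alpha_i}$. Then
$E_iv_\alpha\sim v_{\alpha+\alpha_i}$ by (b), and in particular
$v_\alpha\neq0$. Suppose that $\alpha+\alpha_j\in\Phi^+$ with $j\neq i$. By
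(b) and (a) we have $0\neq E_jv_\alpha=F_iE_jv_{\alpha+\alpha_i}$. Hence
$\alpha+\alpha_i+\alpha_j$ is a root, and
$E_jv_{\alpha+\alpha_i}\sim v_{\alpha+\alpha_i+\alpha_j}\sim
E_iv_{\alpha+\alpha_j}$ by induction. Therefore
$E_jv_\alpha\sim F_iE_iv_{\alpha+\alpha_j}\sim v_{\alpha+\alpha_j}$.
\end{proof}

\begin{lemma}\label{lemma:odd}
Let $\beta_1,\ldots,\beta_k$ be distinct roots of height $m\geq1$ and
$\gamma_1,\ldots,\gamma_k$ distinct roots of height $m+1$. Put
$\gamma_{k+1}=\gamma_1$. If $\beta_s\lessdot\gamma_s$ and
$\beta_s\lessdot\gamma_{s+1}$ for all $s\in[k]$, then $k$ is odd.
\end{lemma}

\begin{proof}
The two lists of simple roots $(\gamma_{s+1}-\beta_s)_s$ and
$(\gamma_s-\beta_s)_s$ have the same sum, so they agree up to order. Hence we
have in $\CR$
\[
0=\sum_s(\gamma_{s+1}-\beta_s)^2-\sum_s(\gamma_s-\beta_s)^2
=2\sum_s\beta_s(\gamma_s-\gamma_{s+1}).
\]
This says that the bilinear form
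$\omega=\sum_s\beta_s\otimes(\gamma_s-\gamma_{s+1})$ on $\ft$ is alternating,
so its rank is even.

The difference of two roots of the same height is not a root. So distinct
positive roots of the same height have non-positive inner products, and as
they lie in an open half-space, they are linearly independent
(\cite[\S9.4, \S10.1]{H}). By the independence of the $\beta_s$, the rank of
$\omega$ is the dimension of the span of the $\gamma_s-\gamma_{s+1}$. By the
independence of the $\gamma_s$, this dimension is $k-1$.
\end{proof}

Fix vectors $v_\alpha$ as in Lemma~\ref{lemma:positive}. We write
$v_{i,j}=v_{\alpha_{i,j}}$, with the convention $v_{i,i+e_i+1}=0$. For
$1\leq m\leq\height(\Phi^+)$ define a rational square matrix
$C_m=(c_{ij})_{i,j\in\Lambda_m}$ by
\begin{equation}\label{eq:C}
[N,v_{i,i+m}]=\sum_{j\in\Lambda_m}c_{ij}\,v_{j,j+m+1},\qquad
c_{ij}=\delta_{ij}\ \text{ if }j\notin\Lambda_{m+1}.
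\end{equation}
For $j\in\Lambda_{m+1}$, the entry $c_{ij}$ is positive if
$\alpha_{i,i+m}\lessdot\alpha_{j,j+m+1}$ and is zero otherwise. In particular,
$C_m$ has non-negative entries and a positive diagonal. We denote by $A[S]$
the principal submatrix of a matrix $A$ with index set $S$.

\begin{proposition}\label{proposition:key}
The matrix $C_m$ is invertible, and all principal minors of $C_m$ and of
$C_m^{-1}$ are positive.
\end{proposition}

\begin{proof}
Let $\sigma$ be a permutation of $S\subset\Lambda_m$ with
$\prod_{i\in S}c_{i\sigma(i)}\neq0$, and let $(i_1\,\cdots\,i_k)$ be a cycle
of $\sigma$ with $k\geq2$. Each column $i_s$ has a non-zero entry off the
diagonal, so $i_s\in\Lambda_{m+1}$. Lemma~\ref{lemma:odd} applies to
$\beta_s=\alpha_{i_s,i_s+m}$ and $\gamma_s=\alpha_{i_s,i_s+m+1}$ and shows
that $k$ is odd. Thus $\sigma$ is even. So every term of $\det C_m[S]$ is
non-negative, and the diagonal term is positive. For the inverse, use Jacobi's
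identity $\det\big(C_m^{-1}[S]\big)=\det C_m[\Lambda_m\setminus S]/\det C_m$.
\end{proof}

\section{Main theorem}
\label{section:main}

In this section we prove existence and uniqueness, which are Theorems~4.1 and
4.2 of \cite{EHNT}.

\begin{theorem}\label{theorem:main}
For every decomposition \eqref{eq:decomposition} and all non-zero rational
numbers $p_1,\ldots,p_n$, there are invertible rational matrices
$P_m=(p^{(m)}_{ij})_{i,j\in\Lambda_m}$ $(1\leq m\leq\height(\Phi^+))$ such
that the derivations
\begin{equation}\label{eq:psi}
\psi_{i,i}=p_i\,\alpha_i^*\quad(i\in[n]),\qquad
\psi_{i,i+m}=\sum_{j\in\Lambda_m}p^{(m)}_{ij}\,\alpha_{j,j+m}\,\psi_{j,j+m-1}
\quad(i\in\Lambda_m)
\end{equation}
are uniform bases.
\end{theorem}

\begin{proof}
It is enough to treat one choice of $p_1,\ldots,p_n$, because a rescaling of
$\psi_{j,j}$ is compensated by the inverse rescaling of the $j$-th column of
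$P_1$. We define $p_i$ by $v_{\alpha_i}=-p_ix_{\alpha_i}$, and we take
\[
P_m=C_m^{-1}.
\]
Define polynomial maps $\Psi_{i,j}\colon\ft\to\fb$ by
\begin{equation}\label{eq:Psi}
\Psi_{i,i}=p_i\,\alpha_i^*,\qquad
\Psi_{i,i+m}=\sum_{j\in\Lambda_m}p^{(m)}_{ij}
\big(\alpha_{j,j+m}\,\Psi_{j,j+m-1}+v_{j,j+m}\big).
\end{equation}
The $\ft$-component of $\Psi_{i,i+m}$ is $\psi_{i,i+m}$, and only root vectors
of height at most $m$ occur in $\Psi_{i,i+m}$. These maps solve
\eqref{eq:intro}, that is,
\begin{equation}\label{eq:main}
[N-t,\Psi_{i,i+m}(t)]=v_{i,i+m+1}\qquad(t\in\ft,\ m\geq0,\ i\in\Lambda_m).
\end{equation}
Indeed, for $m=0$ both sides equal $-p_ix_{\alpha_i}$. For $m\geq1$, induction
and the equality $[t,v_{j,j+m}]=\alpha_{j,j+m}(t)v_{j,j+m}$ give
\[
[N-t,\ \alpha_{j,j+m}(t)\Psi_{j,j+m-1}(t)+v_{j,j+m}]=[N,v_{j,j+m}],
\]
and \eqref{eq:main} follows from \eqref{eq:C} because $P_m=C_m^{-1}$.

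Now let $I$ be a lower ideal. Then
$\bigoplus_{\alpha\in\Phi^+\setminus I}\fg_\alpha$ is an ideal of $\fb$. We
work in the quotient Lie algebra $\fb_I=\ft\oplus\fn_I$, where $\fn_I$ has the
basis $v_\alpha$ $(\alpha\in I)$. Note that $[\fb_I,\fb_I]\subset\fn_I$. If
this basis is ordered by height, then $\fb_I$ acts on $\fn_I$ by triangular
matrices. So for $Z\in\fb_I$ with $\ft$-component $z$ we have
\begin{equation}\label{eq:det}
\det(\ad Z|_{\fn_I})=\prod_{\alpha\in I}\alpha(z).
\end{equation}
Given $t\in\ft$, let $X$ and $Y_i$ be the images in $\fb_I$ of $N-t$ and
$\Psi_{i,h_I(i)}(t)$, and let $y_i=\psi_{i,h_I(i)}(t)$ be the $\ft$-component
of $Y_i$. Every $v_\alpha$ occurs as a right-hand side of \eqref{eq:main}, and
$v_{i,h_I(i)+1}$ is zero in $\fb_I$. Hence
\begin{equation}\label{eq:commute}
[X,\fb_I]=\fn_I\qquad\text{and}\qquad[X,Y_i]=0\quad(i\in[n]).
\end{equation}

Each $\psi_{i,j}$ is homogeneous of degree $j-i$, and $\sum_i(h_I(i)-i)=|I|$.
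By Theorem~\ref{theorem:Saito}, the next two claims finish the proof.

\smallskip
\noindent\textit{Claim~1.} Each $\psi_{i,h_I(i)}$ lies in $D(\A_I)$.

\noindent\textit{Claim~2.} There is no non-trivial $\CR$-linear relation among
$\psi_{1,h_I(1)},\ldots,\psi_{n,h_I(n)}$.

\smallskip
\noindent\textit{Proof of Claim~1.}
Let $\alpha\in I$, and take $t\in\ker\alpha$ lying on no other hyperplane of
$\A_I$. By \eqref{eq:det}, $[X,\fn_I]$ is a proper subspace of $\fn_I$. By
\eqref{eq:commute},
\[
[Y_i,\fn_I]=[Y_i,[X,\fb_I]]=[X,[Y_i,\fb_I]]\subset[X,\fn_I].
\]
So $\ad(X+sY_i)$ maps $\fn_I$ into this proper subspace for every $s\in\R$,
and \eqref{eq:det} gives $\prod_{\beta\in I}\beta(sy_i-t)=0$. For small
$s\neq0$ the factors with $\beta\neq\alpha$ are non-zero, whence
$\alpha(y_i)=0$. Thus the polynomial $\psi_{i,h_I(i)}(\alpha)$ vanishes on a
dense subset of $\ker\alpha$, and it is divisible by $\alpha$.

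\smallskip
\noindent\textit{Proof of Claim~2.}
Take $t$ lying on no hyperplane of $\A_I$. It suffices to show that
$y_1,\ldots,y_n$ are linearly independent over $\R$. Suppose that
$\sum_ia_iy_i=0$ with some $a_i\neq0$. Then $Y=\sum_ia_iY_i$ lies in $\fn_I$
and commutes with $X$, so $Y=0$ by \eqref{eq:det}. Put
\[
m=\max\{h_I(i)-i\mid a_i\neq0\},\qquad
S=\{i\mid a_i\neq0,\ h_I(i)-i=m\}.
\]
We have $m\geq1$, since the $\alpha_i^*$ are linearly independent. For
$j\in S$ the root $\alpha_{j,j+m}$ belongs to $I$, and by \eqref{eq:Psi} the
coefficient of $v_{j,j+m}$ in $Y$ is $\sum_{i\in S}a_ip^{(m)}_{ij}$. All these
sums vanish, so $P_m[S]$ is singular. This contradicts
Proposition~\ref{proposition:key}.
\end{proof}

Note that the freeness of $\A_I$, with exponents $h_I(i)-i$, was not assumed.
It is a consequence of the proof.

We turn to uniqueness. For any uniform bases of the form \eqref{eq:psi} we put
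$P_0=\diag(p_1,\ldots,p_n)$. Let $I_m$ be the lower ideal of all positive
roots of height at most $m$. The $\psi_{i,i+m}$ $(i\in\Lambda_m)$ are part of
a basis of $D(\A_{I_m})$, so $P_m$ is necessarily invertible. Two invertible
rational matrices indexed by $\Lambda_m$ are \textbf{equivalent} if they are
related by a sequence of the following operations over $\Q$:
\begin{enumerate}
\item rescaling a row by a non-zero number;
\item adding a multiple of a row with index in
$\Lambda_m\setminus\Lambda_{m+1}$ to another row.
\end{enumerate}

\begin{theorem}\label{theorem:unique}
Let $\{\psi_{i,j}\}$ and $\{\psi'_{i,j}\}$ be uniform bases of the form
\eqref{eq:psi} for the same decomposition, with rational matrices $P_r$ and
$P'_r$. If $P_r=P'_r$ for $0\leq r<m$, then $P_m$ and $P'_m$ are equivalent.
\end{theorem}

\begin{proof}
For $m=0$ both matrices are diagonal, so let $m\geq1$. By assumption,
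$\psi'_{i,i+m}=\sum_{j\in\Lambda_m}t_{ij}\psi_{j,j+m}$, where
$T=(t_{ij})=P'_mP_m^{-1}$.

Fix $j\in\Lambda_{m+1}$ and consider the lower ideal
$J=I_m\cup\{\alpha_{j,j+m+1}\}$. We have $D(\A_{I_m})\not\subset D(\A_J)$, as
the derivation $(\prod_{\alpha\in I_m}\alpha)\,\alpha_j^*$ shows. The
functions $h_J$ and $h_{I_m}$ differ only at $j$, so every member of the basis
$\{\psi_{i,h_{I_m}(i)}\}$ other than $\psi_{j,j+m}$ lies in $D(\A_J)$. Hence
$\psi_{j,j+m}\notin D(\A_J)$. For $i\in\Lambda_m\setminus\{j\}$ we also have
$\psi'_{i,i+m}\in D(\A_J)$, which forces $t_{ij}=0$.

Listing the indices in $\Lambda_{m+1}$ first, we obtain
$T=\left(\begin{smallmatrix}\Delta&B\\0&G\end{smallmatrix}\right)$ with
$\Delta$ diagonal and $\Delta,G$ invertible. The operations (1) and (2) reduce
$G$ to the identity, then $B$ to zero, and then $\Delta$ to the identity. The
same operations carry $P'_m=TP_m$ to $P_m$.
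\end{proof}

\begin{remark}\label{remark:minors}
In any uniform bases of the form \eqref{eq:psi}, all principal minors of $P_m$
are non-zero. Indeed, let $S\subset\Lambda_m$ and
$I=I_{m-1}\cup\{\alpha_{i,i+m}\mid i\in S\}$. The matrix expressing the basis
for $I$ in terms of the basis for $I_{m-1}$ has determinant
$\det P_m[S]\prod_{i\in S}\alpha_{i,i+m}$.

The criterion \cite[Proposition~3.4]{EHNT}, as stated in the arXiv version,
asks only for the invertibility of $P_m$ together with tangency conditions,
and this is not sufficient. In type $A_2$, take
$\Phi_1^+=\{\alpha_1,\alpha_1+\alpha_2\}$, $\Phi_2^+=\{\alpha_2\}$,
$p_1=p_2=1$, $P_1=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$,
and $P_2=(1)$. The hypotheses of that criterion hold, but $I=\{\alpha_1\}$
selects the dependent derivations $\psi_{1,2}=\alpha_2\alpha_2^*$ and
$\psi_{2,2}=\alpha_2^*$. Proposition~\ref{proposition:key} is what guarantees
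a good choice of the $P_m$ for every decomposition.
\end{remark}

\section{Invertible matrices for all Lie types}
\label{section:matrices}

In this section we write down the matrices $C_m$. This is not needed for the
proofs above.

Choose signs $\varepsilon_1,\ldots,\varepsilon_n\in\{\pm1\}$ which are
opposite at adjacent vertices of the Dynkin diagram. Lusztig's canonical basis
(\cite{L}, \cite[\S5]{G}; see \cite[\S2.6]{GL} for this formulation) provides
root vectors with $v_{\alpha_k}=-\varepsilon_kx_{\alpha_k}$ and
\[
E_kv_\alpha=c(\alpha,\alpha+\alpha_k)\,v_{\alpha+\alpha_k},\qquad
c(\alpha,\alpha+\alpha_k):=1+\max\{r\geq0\mid\alpha-r\alpha_k\in\Phi\},
\]
whenever $\alpha,\alpha+\alpha_k\in\Phi^+$. Put $c(\alpha,\beta)=0$ if $\beta$
does not cover $\alpha$. With these vectors, the proof of
Theorem~\ref{theorem:main} gives the following.

\begin{corollary}\label{corollary:explicit}
For $i,j\in\Lambda_m$, let the $(i,j)$-entry of $C_m$ be
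$c(\alpha_{i,i+m},\alpha_{j,j+m+1})$ if $j\in\Lambda_{m+1}$, and $\delta_{ij}$
otherwise. Then \eqref{eq:psi} with $p_i=\varepsilon_i$ and $P_m=C_m^{-1}$
defines uniform bases.
\end{corollary}

In types $A,D,E$, the matrix $C_m$ is simply the incidence matrix of the
covering relation between heights $m$ and $m+1$, completed by columns of the
identity matrix.

\begin{example}
In type $A_n$, let $\alpha_{i,j}=\alpha_i+\cdots+\alpha_{j-1}$ and
$\varepsilon_i=(-1)^i$. Then $c_{ij}=1$ for $j\in\{i-1,i\}$, and $c_{ij}=0$
otherwise. So $P_m$ is lower triangular with entries $(-1)^{i-j}$. The
derivations $\tilde\psi_{i,j}=(-1)^i\psi_{i,j}$ satisfy
\[
\tilde\psi_{i,i}=\alpha_i^*,\qquad
\tilde\psi_{i,i+m}=\sum_{j=1}^i\alpha_{j,j+m}\,\tilde\psi_{j,j+m-1},
\]
and we recover the type $A$ bases of \cite{AHMMS}.
\end{example}

\begin{example}
In type $D_4$, with orthonormal coordinates $t_1,\ldots,t_4$, take the
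decomposition of \cite[Section~5]{EHNT}. Then
$\Lambda_2=\Lambda_3=\{1,2,4\}$. In the order of these indices, the roots of
height two are $t_1-t_3$, $t_2-t_4$, $t_2+t_4$, and those of height three are
$t_1-t_4$, $t_2+t_3$, $t_1+t_4$. They form a cycle as in
Lemma~\ref{lemma:odd} with $k=3$, and
\[
C_2=\begin{pmatrix}1&0&1\\1&1&0\\0&1&1\end{pmatrix},\qquad
P_2=\frac12\begin{pmatrix}1&1&-1\\-1&1&1\\1&-1&1\end{pmatrix}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ABCHT}
T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge, and H.~Terao,
\emph{The freeness of ideal subarrangements of Weyl arrangements},
J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

\bibitem{AHMMS}
T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, and T.~Sato,
\emph{Hessenberg varieties and hyperplane arrangements},
J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem{EHNT}
M.~Enokizono, T.~Horiguchi, T.~Nagaoka, and A.~Tsuchiya,
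\emph{Uniform bases for ideal arrangements}, arXiv:1912.02448.

\bibitem{G}
M.~Geck,
\emph{On the construction of semisimple Lie algebras and Chevalley groups},
Proc. Amer. Math. Soc. \textbf{145} (2017), 3233--3247.

\bibitem{GL}
M.~Geck and A.~Lang,
\emph{Canonical structure constants for simple Lie algebras},
arXiv:2404.07652.

\bibitem{H}
J.~E.~Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Ka}
P.~W.~Kasteleyn,
\emph{Dimer statistics and phase transitions},
J. Math. Phys. \textbf{4} (1963), 287--293.

\bibitem{Ko}
B.~Kostant,
\emph{The principal three-dimensional subgroup and the Betti numbers of a
complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{L}
G.~Lusztig,
\emph{The canonical basis of the quantum adjoint representation},
J. Comb. Algebra \textbf{1} (2017), 45--57.

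\bibitem{OT}
P.~Orlik and H.~Terao,
\emph{Arrangements of Hyperplanes},
Grundlehren der mathematischen Wissenschaften 300, Springer, 1992.

\bibitem{S}
K.~Saito,
\emph{Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem{ST}
E.~Sommers and J.~Tymoczko,
\emph{Exponents for $B$-stable ideals},
Trans. Amer. Math. Soc. \textbf{358} (2006), 3493--3509.

\bibitem{Sp}
T.~A.~Springer,
\emph{Some arithmetical results on semi-simple Lie algebras},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 115--141.

\end{thebibliography}

\end{document}
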